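\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\p}{\mathbb P}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\pr}{\noindent\underline{\bf Proof :} }
\newcommand{\rek}{\noindent\underline{\bf Remark :} }

\title{On the point space and the line space\\ of a compact projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

I show that the point space and the line space of a compact projective plane whose lines are topological manifolds are homeomorphic. Their common homeomorphism type is determined by an arbitrarily small neighbourhood of a flag. It is that of a classical plane as soon as a Lipschitz-type estimate holds near a single flag.

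\begin{center}{\bf Introduction}\end{center}

A projective plane is called compact when its point set $P$ and its line set $L$ are compact Hausdorff spaces, and joining two points and intersecting two lines are continuous operations. Suppose that the lines are topological manifolds of dimension $m>0$. Then $m \in \{1,2,4,8\}$, and $P$ and $L$ are closed manifolds of dimension $2m$ \cite{cpp}. The classical examples are the planes over $\R,\C,\HH$ and $\OO$, but there are many others in each dimension.

A long-standing conjecture in topological geometry predicts that $P$ is always homeomorphic to the classical plane of the same dimension. It is true for $m=1$ and $m=2$, by results of Salzmann and Breitsprecher \cite{breitsprecher,cpp}. For $m=4$ and $m=8$, infinitely many simply connected manifolds have the cohomology ring of $P$ \cite{eells,alikes}. The conjecture was proved by Buchanan for planes over real division algebras \cite{buchanan}, and by Kramer for smooth planes \cite{smooth}; see \cite{stolz} for the diffeomorphism type. Gluck, Warner and Yang obtained the corresponding result for smooth fibrations of spheres by great spheres \cite{gwy}.

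The conjecture implies in particular that $P$ and $L$ are homeomorphic. This is not a formal matter, since a plane need not be isomorphic to its dual, and as far as I know it was open in dimensions 8 and 16. The main result of this article is that \emph{$P$ and $L$ are always homeomorphic} (theorem \ref{dual}). Neither differentiability nor the existence of collineations is assumed.

I do not prove the conjecture itself. I show that it is a local question, because two planes which are isomorphic near a flag have homeomorphic point spaces (theorem \ref{local}), and I prove it in two further cases:
\begin{itemize}
\item when one flag is tame, which is a two-sided Lipschitz estimate on the perspectivities near this flag (theorem \ref{tame});
\item when the lines have $C^1$ structures which vary continuously (corollary \ref{c1}).
\end{itemize}
The first case contains the planes which are $C^2$ and non-degenerate near a single flag, whatever they look like elsewhere, and the translation planes whose spread satisfies a Lipschitz condition on some open set. In the second case, no transversality is required.

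\medskip

The article is organized as follows. Section \ref{derivatives} sets up a substitute for the derivative of a family of homeomorphisms, with values in $\pi_m(B\Top)$. Section \ref{ternary} applies it to three families attached to a ternary field: the left multiplications, the right multiplications, and the left multiplications of the dual plane. The first family gives the tangent microbundle of $P$ along a line, and the third gives that of $L$ along a pencil. The main point is that the three derivatives agree up to sign (lemmas \ref{transverse} and \ref{triality}).

Section \ref{type} draws the consequences for the homeomorphism type, using Kramer's classification \cite{alikes}. Section \ref{flags} carries Kramer's computation for smooth planes over to the topological flag manifold. This gives the second case above, and shows which identity is missing in general.

\tableofcontents

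\section{Derivatives of families of homeomorphisms}
\label{derivatives}

In this section $m\geq 2$. I denote by $B$ the unit sphere of $\R^m$, and by $\Pi=\pi_m(B\Top)$ the group of stable classes of topological microbundles over $S^m$. For microbundles and their characteristic classes, see \cite{milnor,kister,ks}.

\subsection{Definition and chain rule}

A \emph{family of germs} $(h,z)$ consists of a continuous map $z:B\to\R^N$, and of a continuous map $(b,v)\mapsto h_b(v)\in\R^N$, defined near the graph of $z$ and injective in $v$. By invariance of domain,
$$
(b,v)\longmapsto \big(b,\ h_b(z(b)+v)-h_b(z(b))\big)
$$
is an automorphism of the trivial microbundle of rank $N$ over $B$. It can be used to glue the trivial microbundles over the two hemispheres of $S^m$.

\begin{nota}
Let $D(h,z)\in\Pi$ denote the stable class of the resulting microbundle.
\end{nota}

This is the class in $\pi_{m-1}(\Top)\simeq\Pi$ of the above automorphism, where $\Top$ is the stable simplicial group of germs of homeomorphisms. So it has the usual properties of a clutching function:
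\begin{enumerate}
\item[(a)] $D(h,z)$ is invariant under homotopies of families of germs.
\item[(b)] If $z'(b)=h_b(z(b))$, then $D(h'\circ h,z)=D(h',z')+D(h,z)$.
\item[(c)] If neither $h_b$ nor $z(b)$ depends on $b$, then $D(h,z)=0$. Taking the product of $h$ with an identity map does not change $D$.
\item[(d)] Reparametrizing a family by a map $B\to B$ of degree $k$ multiplies $D$ by $k$.
\end{enumerate}
By (b) and (c), coordinates can be permuted freely in the source and in the target. If every $h_b$ is defined and injective on the whole of $\R^N$, then by (a) the class $D(h,z)$ does not depend on $z$, and I write it $D(h)$.

\begin{lemm}\label{triangular}
Let $(h,z)$ be a family of germs of the form
$$h_b(u,v)=(g_b(u),k_b(u,v)),\qquad z=(u_0,v_0),$$
where each $g_b$ is injective. Set $k^0_b(v)=k_b(u_0(b),v)$. Then
$$D(h,z)=D(g,u_0)+D(k^0,v_0).$$
\end{lemm}
\pr
Restrict $h_b$ to a product of balls centred at $u_0(b)$ and $v_0(b)$, with a radius independent of $b$. Each map $k_b(u,\cdot)$ is injective. Therefore, for $0\leq r\leq1$, so is
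$$(u,v)\mapsto\big(g_b(u),\ k_b(u_0(b)+r(u-u_0(b)),v)\big).$$
This is a homotopy between $h$ and $g\times k^0=(g\times \mathrm{id})\circ(\mathrm{id}\times k^0)$. We conclude by (a), (b) and (c).
\qed

\subsection{Inversions}

Set $K=\R^m$, $K^*=K-\{0\}$ and $\widehat K=K\cup\{\infty\}$. I call \emph{inversion} any homeomorphism of $\widehat K$ which exchanges $0$ and $\infty$. An example is $\iota(x)=x/|x|^2$.

\begin{lemm}\label{inversion}
Let $j$ be an inversion, and let $z:B\to K^*$ be continuous. Then $D(j,z)=0$.
\end{lemm}
\pr
By (a) and (d), we may assume that $z$ is the inclusion. The identity of $K$ and the map $j:\widehat K-\{0\}\to K$ are two charts of $\widehat K$. They trivialize its tangent microbundle over $\{|x|\leq1\}$ and $\{|x|\geq1\}$, and the transition over $B$ is the family $(j,z)$. Since $\widehat K$ is homeomorphic to $S^m$, this microbundle is stably trivial.
\qed

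\section{Three families attached to a ternary field}
\label{ternary}

\subsection{Notations for compact planes}
\label{notations}

From now on, a \emph{plane} is a compact projective plane $(P,L)$ whose lines are topological manifolds of dimension $m>0$. A line is identified with the set of its points, $L_p\subset L$ denotes the pencil of lines through $p$, and $F\subset P\times L$ is the space of flags.

I use the following facts from \cite[chapters 4 and 5]{cpp}. Lines and pencils are homeomorphic to $S^m$, and $m\in\{1,2,4,8\}$. If $m\leq2$, then $P$ is homeomorphic to $\p^2_\R$ or $\p^2_\C$. If $m\geq2$, then $P$ is a closed simply connected manifold with cohomology ring $\Z[a]/(a^3)$, $\deg a=m$, and any line represents a generator of $\pi_m(P)\simeq H_m(P)\simeq\Z$. The dual statements hold for $L$. Unless otherwise stated, $m\in\{4,8\}$.

\begin{nota}
Let $\theta(P)\in\Pi$ be the pull-back of the stable tangent microbundle of $P$ by a generator of $\pi_m(P)$. It is defined up to sign. Define $\theta(L)$ in the same way.
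\end{nota}

Let $o,u,v$ be any triangle, and let $W=uv$. Choosing a unit point, we get coordinates in a topological ternary field $(K,\tau)$. I identify $K$ with $\R^m$ by a homeomorphism which sends $0$ to the origin. The points not on $W$ are the pairs $(x,y)\in K^2$, with $o=(0,0)$. The lines not through $v$ are the lines $[s,t]$ with equation $y=\tau(s,x,t)$, and the lines $[0,t]$ go through $u$. We have
$$
\tau(0,x,t)=\tau(s,0,t)=t,\qquad \tau(1,x,0)=x,\qquad \tau(s,1,0)=s.
$$
Write $sx=\tau(s,x,0)$. The three families are defined by
$$
\lambda_s(x)=sx,\qquad \rho_x(s)=sx,\qquad \tau(s,x,\lambda^*_x(s))=0 .
$$
So $\lambda^*_x$ maps the slope of a line through $(x,0)$ to its intercept. When the index lies in $K^*$, each of these maps is a projectivity. It is therefore a homeomorphism of $\widehat K$, which fixes $0$ and $\infty$ and depends continuously on the index. Letting the index run over $B$, we get three classes $D(\lambda),D(\rho),D(\lambda^*)\in\Pi$.

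\subsection{The tangent microbundle along a line}

\begin{prop}\label{tangent}
We have $\theta(P)=\pm D(\lambda)$ and $\theta(L)=\pm D(\lambda^*)$.
\end{prop}
\pr
A point $p\notin ov$ is determined by the lines $op$ and $vp$, that is, by a slope $s\in K$ and an abscissa $x\in\widehat K-\{0\}$. A point $p\notin ou$ is determined by $op$ and $up$, that is, by a slope $s\in\widehat K-\{0\}$ and an ordinate $y\in\widehat K-\{0\}$. Where both descriptions apply, $y=\lambda_s(x)$.

Thus $(s,\iota x)$ and $(\iota s,\iota y)$ are two charts of $P$, with image $K^2$. They cover $W$, which is given in each of them by the vanishing of the second coordinate. The change of charts is
$$h(s,w)=(\iota s,\ \iota\lambda_s\iota (w)).$$
Hence $\theta(P)=\pm D(h,z)$, with $z(b)=(b,0)$. By lemmas \ref{triangular} and \ref{inversion}, $D(h,z)=D(\iota\lambda\iota,0)$.

Now $\iota\lambda_b\iota$ is a homeomorphism of $K$, so we may replace the base point $0$ by the constant point $\iota(1)\in K^*$. The chain rule (b) then applies. The two factors $\iota$ contribute nothing by lemma \ref{inversion}, and we get $D(\iota\lambda\iota)=D(\lambda)$.

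Dually, a line not through $u$ is determined by its intersections with $ou$ and $W$, that is, by an abscissa $x\in K$ and a slope $s\in\widehat K-\{0\}$. A line not through $o$ is determined by its intersections with $ou$ and $ov$, that is, by $x\in\widehat K-\{0\}$ and an intercept $t\in\widehat K-\{0\}$. Where both apply, $t=\lambda^*_x(s)$. The charts $(x,\iota s)$ and $(\iota x,\iota t)$ cover the pencil $L_v$, which is again given by the vanishing of the second coordinate. The same computation yields $\theta(L)=\pm D(\lambda^*)$.
\qed

\subsection{Comparison of the three families}

For a differentiable incidence relation, there is a canonical isomorphism $T_pP/T_p\ell\simeq T_\ell L/T_\ell L_p$ at each flag $(p,\ell)$; see \cite[theorem 4.1]{chaput} for the case of flag varieties. The maps $A_x$ in the next proof are a topological form of it: they identify the intercept $t$ with the ordinate $y$, including at $x=0$.

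\begin{lemm}\label{transverse}
$D(\lambda^*)=D(\rho)$.
\end{lemm}
\pr
Let $x\in K^*$ and write $y=\tau(s,x,t)$. Any two of the three elements $s,t,y$ determine the line $[s,t]$. So
$$A_x(s,t)=(s,y)\qquad\mbox{and}\qquad A'_x(s,t)=(t,y)$$
are homeomorphisms of $K^2$, and they fix the origin. The map $A_x$ is also a homeomorphism for $x=0$, so the family $A$ extends over the unit ball and $D(A)=0$.

The map $A'_x$ preserves the coordinate $t$, and over $t=0$ it is $\rho_x$. By lemma \ref{triangular}, $D(A')=D(\rho)$. The map $A'_xA_x^{-1}:(s,y)\mapsto(t,y)$ preserves the coordinate $y$, and over $y=0$ it is $\lambda^*_x$. Therefore
$$D(\lambda^*)=D(A'A^{-1})=D(A')-D(A)=D(\rho).$$
\qed

\begin{lemm}\label{triality}
$D(\lambda)+D(\rho)=0$.
\end{lemm}
\pr
Let $j(x)$ be the slope of the line joining $o$ to $(x,1)$, so that $j(x)\,x=1$ for $x\in K^*$. The map $j$ is the perspectivity from the line $[0,1]$ to the pencil $L_o$. It sends $0$ to $\infty$ and $\infty$ to $0$, so it is an inversion.

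The product of $K^*$ has a two-sided unit. Hence the degree of the pointwise product of two maps $B\to K^*$ is the sum of their degrees. Since $j(b)\,b$ is constant, $j:B\to K^*$ has degree $-1$.

Consider the two homeomorphisms of $K^*\times K^*$ given by
$$\Phi(s,x)=(sx,x),\qquad \Psi(s,x)=(sx,s),$$
and set $z(b)=(j(b),b)$. Since $\Phi$ preserves the coordinate $x$, lemma \ref{triangular} identifies $D(\Phi,z)$ with the derivative of the family $\rho_b$ at the points $j(b)$. As $\rho_b$ is defined on the whole of $K$,
$$D(\Phi,z)=D(\rho).$$
Similarly, $\Psi$ preserves the coordinate $s$, and $D(\Psi,z)$ is the derivative of the family $\lambda_{j(b)}$. By (a) and (d),
$$D(\Psi,z)=-D(\lambda).$$
Finally, $\Psi\Phi^{-1}$ preserves the first coordinate, and $\Psi\Phi^{-1}(1,x)=(1,j(x))$. Since $\Phi(z(b))=(1,b)$, lemmas \ref{triangular} and \ref{inversion} give $D(\Psi\Phi^{-1},\Phi\circ z)=0$. By the chain rule, $D(\Psi,z)=D(\Phi,z)$.
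\qed

\medskip
\rek
For $K=\HH$ or $\OO$, this is the well-known fact that left and right multiplications define opposite generators of the stable group $\pi_{m-1}(O)$. The lemma shows that the relation between them does not depend on distributivity.

\section{The homeomorphism type of a plane}
\label{type}

\subsection{The point space and the line space}

I first recall the classification that will be used. Pontryagin classes are rational, with $p_i\in H^{4i}$, and $\ks\in H^4(\,\cdot\,;\Z/2)$ is the Kirby--Siebenmann class.

\begin{theo}[Kramer \cite{alikes}]\label{kramer}
Let $m\in\{4,8\}$. Let $M$ be a closed simply connected topological manifold with cohomology ring $\Z[a]/(a^3)$, $\deg a=m$, oriented so that $a^2[M]=1$. If $m=4$, the homeomorphism type of $M$ is determined by the numbers $p_1^2[M]$ and $\ks^2[M]$. If $m=8$, it is determined by $p_2^2[M]$.
\end{theo}

These numbers are the squares of the values of $p_{m/4}$ and $\ks$ on a generator of $H_m(M)$. So the homeomorphism type of $P$ is determined by $\pm\theta(P)$.

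\begin{theo}\label{dual}
Let $(P,L)$ be a compact projective plane whose lines are topological manifolds of positive dimension. Then $P$ and $L$ are homeomorphic.
\end{theo}
\pr
If $m\leq2$, both are homeomorphic to the classical plane. If $m\in\{4,8\}$, proposition \ref{tangent} and lemmas \ref{transverse} and \ref{triality} give
$$\theta(L)=\pm D(\lambda^*)=\pm D(\rho)=\mp D(\lambda).$$
So $\theta(L)=\pm\theta(P)$, and theorem \ref{kramer} applies.
\qed

\subsection{A neighbourhood of a flag determines the point space}

\begin{defi}
A local frame at a flag $(p,\ell)$ consists of a point $q\in\ell-\{p\}$, and of the following continuous maps, defined for $s,x,y$ near $0$ in $\R^m$:
\begin{itemize}
\item an injective map $s\mapsto\ell_s\in L_p$, with $\ell_0=\ell$;
\item a map $(s,x)\mapsto p_s(x)\in\ell_s$, injective in $x$, with $p_s(0)=p$;
\item an injective map $y\mapsto\ell^y\in L_q$, with $\ell^0=\ell$.
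\end{itemize}
Its local product is the map $h$ defined near $(0,0)$ by $p_s(x)\in\ell^{h(s,x)}$.
\end{defi}

By invariance of domain, $h$ is well defined and continuous. We have $h(0,x)=h(s,0)=0$. If $s\neq0$, then $q\notin\ell_s$, so $h(s,\cdot)$ is injective. For small $\epsilon>0$, let $\delta(h)\in\Pi$ be the derivative of the family $h(\epsilon b,\cdot)$ at the origin.

\begin{lemm}\label{frame}
For any local frame, $\delta(h)=\pm\theta(P)$.
\end{lemm}
\pr
Take coordinates with $o=p$ and $u=q$, so that $\ell=[0,0]$. Write $\ell_s=[\sigma(s),0]$ and $\ell^y=[0,\eta(y)]$, and let $\xi_s(x)$ be the abscissa of $p_s(x)$. The maps $\sigma,\eta,\xi_s$ are injective near $0$ and fix $0$, and
$$\eta(h(s,x))=\lambda_{\sigma(s)}(\xi_s(x)).$$
Let $s$ run over $\epsilon B$. The family $\eta$ is constant and the family $\xi_s$ extends over the ball, so their derivatives vanish. Since $\sigma$ is an open embedding, $b\mapsto\sigma(\epsilon b)\in K^*$ has degree $\pm1$. Hence $\delta(h)=\pm D(\lambda)$, and we conclude by proposition \ref{tangent}.
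\qed

\medskip

I say that two planes $(P,L)$ and $(P',L')$ are \emph{isomorphic near a flag} if there are open sets $U\subset P$, $V\subset L$, $U'\subset P'$, $V'\subset L'$ such that $U\times V$ contains a flag, together with homeomorphisms $U\to U'$ and $V\to V'$ which identify the incidence relations on $U\times V$ and $U'\times V'$.

\begin{theo}\label{local}
Assume that $(P,L)$ is isomorphic near a flag to $(P',L')$, or to the dual of $(P',L')$. Then the four spaces $P,L,P',L'$ are homeomorphic.
\end{theo}
\pr
By theorem \ref{dual}, it is enough to treat the first case and to compare $P$ with $P'$. Choose a flag $(p,\ell)\in U\times V$, and a local frame at this flag with $q\in U$; coordinates with $o=p$ and $u=q$ provide one. Its image is a local frame of $(P',L')$ with the same local product. By lemma \ref{frame}, $\theta(P')=\pm\theta(P)$, and theorem \ref{kramer} applies.
\qed

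\subsection{Planes with a tame flag}

\begin{defi}
A flag is tame if it admits a local frame whose local product $h$ satisfies, for some $C>0$ and all $s,s',x,x'$ near $0$,
\begin{equation}\label{estimate}
\begin{split}
C^{-1}|s-s'|\,|x-x'| &\leq |h(s,x)-h(s,x')-h(s',x)+h(s',x')|\\
&\leq C\,|s-s'|\,|x-x'|.
\end{split}
\end{equation}
\end{defi}

A bilinear map $\beta:\R^m\times\R^m\to\R^m$ is called \emph{non-singular} if it has no zero divisors. Such a map satisfies (\ref{estimate}).

Two published results enter the next proof. The first is Buchanan's theorem \cite{buchanan}: the point space of the plane over a real division algebra is homeomorphic to the classical one. The second is a special case of the deformation theorem of Edwards and Kirby \cite[theorem 5.1]{edwards}, valid in every dimension. Let $O\subset\R^m$ be the open ball of radius $2$, and give the space of embeddings $O\to\R^m$ the compact-open topology. Then some neighbourhood of the inclusion can be deformed continuously into the set of embeddings which are the identity on the closed unit ball.

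\begin{theo}\label{tame}
If a plane has a tame flag, then $P$ and $L$ are homeomorphic to $\p^2_\HH$ (if $m=4$) or to $\p^2_\OO$ (if $m=8$).
\end{theo}
\pr
Let (\ref{estimate}) hold for $s,s',x,x'$ in an open ball $\Omega$ centred at $0$. For $s_0,x_0\in\Omega$ and small $r>0$, set
\begin{align*}
h_r(s,x)=r^{-2}\big[\,&h(s_0+rs,x_0+rx)-h(s_0+rs,x_0)\\
&-h(s_0,x_0+rx)+h(s_0,x_0)\,\big].
\end{align*}
This map vanishes when $s=0$ or $x=0$, and satisfies (\ref{estimate}) with the same constant $C$. In particular $h_r(b,\cdot)$ is injective for $b\in B$. Let $\delta_r$ be the derivative of this family at the origin. We can move $(s_0,x_0,r)$ continuously to $(0,0,\epsilon)$, where $h_r(b,x)$ becomes $\epsilon^{-2}h(\epsilon b,\epsilon x)$. So (a), (b) and (c) give
$$\delta_r=\delta(h).$$

We now choose $(s_0,x_0)$. By the upper bound in (\ref{estimate}), the mixed difference quotients of $h$ are bounded. Hence the distributions $\partial_{s_i}\partial_{x_j}h$ belong to $L^\infty(\Omega\times\Omega)$. Let $(s_0,x_0)$ be a Lebesgue point of all of them, and let $\beta$ be the bilinear map whose coefficients are their values at this point.

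I claim that $h_r$ tends to $\beta$, uniformly on compact sets, when $r\to0$. The maps $h_r$ vanish on the two axes and satisfy (\ref{estimate}), so they are uniformly Lipschitz on each compact set. By Ascoli's theorem, it suffices to show that any limit $g$ of a sequence $h_{r_k}$, with $r_k\to0$, equals $\beta$. The mixed derivatives of $h_r$ tend to those of $\beta$ in $L^1_{loc}$, by the choice of $(s_0,x_0)$. So all the mixed derivatives of $g-\beta$ vanish, and $g-\beta$ is the sum of a function of $s$ and a function of $x$. Since it vanishes on both axes, it is zero, and the claim is proved.

The lower bound in (\ref{estimate}) passes to the limit, so $\beta$ is non-singular. The embeddings $\beta(b,\cdot)^{-1}\circ h_r(b,\cdot):O\to\R^m$ tend to the inclusion, uniformly in $b\in B$. For small $r$, the theorem of Edwards and Kirby deforms this family to one which is the identity near $0$. Its derivative therefore vanishes, and $\delta_r=\delta(\beta)$. With lemma \ref{frame}, we get
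$$\theta(P)=\pm\delta(\beta).$$

Fix $w\neq0$ in $\R^m$. The product $s*x=\beta\big(\beta(\cdot,w)^{-1}s,\ \beta(w,\cdot)^{-1}x\big)$ makes $\R^m$ a division algebra, with unit $\beta(w,w)$. Let $P'$ be the point space of the plane over this algebra. By proposition \ref{tangent}, $\theta(P')=\pm\delta(\beta)$. So $P$ is homeomorphic to $P'$ by theorem \ref{kramer}. We conclude by Buchanan's theorem and theorem \ref{dual}.
\qed

\medskip

Here are two situations where a tame flag exists.

\begin{coro}\label{regular}
Let $(p,\ell)$ be a flag. Assume that there are charts $(x,y)$ of $P$ and $(s,t)$ of $L$, centred at $p$ and $\ell$, in which incidence reads $y=f(s,x,t)$, where $f$ is of class $C^2$ and
$$f(s,0,t)=t,\qquad f(0,x,0)=0.$$
If the bilinear map $\beta=\partial_s\partial_xf(0,0,0)$ is non-singular, then $P$ and $L$ are homeomorphic to the classical plane.
\end{coro}
\rek
Such charts exist whenever $P$ and $L$ have smooth structures near $p$ and $\ell$ for which $F$ is a submanifold and its two projections are submersions. The map $\beta$ is then, up to sign, the bracket of the two rulings of $F$. Its non-singularity is the regularity condition studied by McKay for smooth planes \cite{mckay}.\\
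\pr
Let $q=(x_0,0)$, with $x_0\neq0$ small. Then $\partial_tf(0,x_0,0)$ is invertible, and so is
$$\partial_sf(0,x_0,0)=\beta(\cdot,x_0)+o(|x_0|).$$
Therefore the lines through $q$ near $\ell$ are the lines $\ell^r=(r,T(r))$, where $T$ is of class $C^2$, $T(0)=0$ and $dT(0)$ is invertible.

Since $f(r,0,T(r))=T(r)$, the equation $y=f(r,x,T(r))$ can be solved near the origin as $r=R(x,y)$, with $R$ of class $C^2$ and $\partial_yR(0,0)$ invertible. Take $\ell_s=(s,0)$ and $p_s(x)=(x,f(s,x,0))$. The local product of this frame is
$$h(s,x)=R(x,f(s,x,0)).$$
As $\partial_sf(0,0,0)=0$, its mixed second derivative at the origin is $\partial_yR(0,0)\circ\beta$, which is non-singular. The mixed difference in (\ref{estimate}) is an average of values of $\partial_s\partial_xh$, applied to $(s-s',x-x')$. So (\ref{estimate}) holds near the origin.
\qed

\medskip

In a translation plane with axis $W$, the additive group of $K$ is a real vector space, the maps $\lambda_s$ are linear, and $\tau(s,x,t)=\lambda_s(x)+t$ \cite{cpp}. The dependence of $\lambda_s$ on $s$ is in general only continuous.

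\begin{coro}
Let $(P,L)$ be a translation plane. Assume that
$$\|\lambda_s-\lambda_{s'}\|\cdot\|(\lambda_s-\lambda_{s'})^{-1}\|$$
is bounded for $s\neq s'$ in some non-empty open subset of $K$. Then $P$ and $L$ are homeomorphic to the classical plane.
\end{coro}
\pr
Let $s_0$ belong to this open set. Take $p=o$, let $q$ be the point at infinity of the line $[s_0,0]$, and set
$$\ell_s=[s_0+s,0],\qquad p_s(x)=(x,\lambda_{s_0+s}(x)),\qquad \ell^y=[s_0,y].$$
Then $h(s,x)=(\lambda_{s_0+s}-\lambda_{s_0})(x)$, and the mixed difference is $\Lambda(x-x')$, with $\Lambda=\lambda_{s_0+s}-\lambda_{s_0+s'}$. By hypothesis, the singular values of $\Lambda$ are uniformly comparable to each other. Since $\Lambda(1)=s-s'$, they are comparable to $|s-s'|$. So the flag is tame.
\qed

\section{Characteristic classes of the flag manifold}
\label{flags}

The computation of this section follows the one used for smooth planes in \cite{smooth}. It involves only the projection $F\to L$, and gives information on $L$. Theorem \ref{dual} transfers this information to $P$.

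\subsection{The microbundle tangent to the lines}

The projections $\pi_P:F\to P$ and $\pi_L:F\to L$ are $S^m$-bundles, locally trivialized by perspectivities. Let $\zeta$ be the vertical tangent microbundle of $\pi_L$. It has rank $m$, and $TF$ is stably $\pi_L^*TL\oplus\zeta$. Let $a$ and $a'$ be the pull-backs to $F$ of generators of $H^m(P)$ and $H^m(L)$.

\begin{lemm}\label{vertical}
We have $e(\zeta)^2=-3a'^2$, $\ p(\zeta)=\pi_L^*p(L)^{-1}$ and $\ks(\zeta)=\pi_L^*\ks(L)$.
\end{lemm}
\pr
The class $a$ restricts to a generator on the fibers of $\pi_L$, and $a'$ on those of $\pi_P$. By the Leray--Hirsch theorem, $(a,a')$ is a basis of $H^m(F)$, and each of $a^2a'$ and $aa'^2$ generates $H^{3m}(F)$. Choose the sign of $a'$ so that they are equal. Since $a^3=a'^3=0$, Poincar\'e duality shows that $(a^2,a'^2)$ is a basis of $H^{2m}(F)$, and that
$$aa'=a^2+a'^2.$$

Orient the fibers of $\pi_L$ so that $\pi_{L*}a=1$. Then $\pi_{L*}a^2=a'$. In $F\times_LF$, with projections $\pi_1,\pi_2$, the class $\Delta$ of the diagonal is characterized by $\pi_{1*}\Delta=1$ and $\pi_{1*}(\Delta\cdot\pi_2^*a)=a$. Hence $\Delta=\pi_1^*a+\pi_2^*a-a'$. Restricting to the diagonal, we get $e(\zeta)=2a-a'$, whose square is $-3a'^2$.

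Let $E\to L$ be the fiberwise open cone over $F$. It is an $\R^m\times\R$-bundle with a zero section, and the complement of this section is $F\times\R$. Its vertical tangent microbundle is pulled back from $L$, because $E$ deformation retracts to the zero section. So $\zeta\oplus\R$ is pulled back from $L$, and so is the stable class of $TF$. By symmetry, this class is also pulled back from $P$. In view of the bases found above, the images of $H^*(P)$ and $H^*(L)$ meet only in degree $0$, with coefficients in $\Q$ or in $\Z/2$. Therefore $p(TF)=1$ and $\ks(TF)=0$, which gives the last two formulas.
\qed

\subsection{The Pontryagin number of a plane}

Let $c^2=p_{m/4}^2[P]$. By the proof of theorem \ref{dual}, we also have $c^2=p_{m/4}^2[L]$. For $\p^2_\HH$ and $\p^2_\OO$, this number is $4$ and $36$ respectively.

\begin{prop}\label{weiss}
In $H^{2m}(F;\Q)$, we have
$$
p_{m/2}(\zeta)-e(\zeta)^2=
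\left\{\begin{array}{ll}
\frac67\,(c^2-4)\,a'^2 & \mbox{if } m=4,\\[4pt]
\frac{362}{381}\,(c^2-36)\,a'^2 & \mbox{if } m=8.
\end{array}\right.
$$
\end{prop}
\pr
Write $\pi_L^*p(L)=1+ca'+d\,a'^2$. The signature of $L$ is $1$, and the signature theorem holds for topological manifolds \cite{ks}. It reads $7d-c^2=45$ if $m=4$, and $381d-19c^2=14175$ if $m=8$. By lemma \ref{vertical},
$$p_{m/2}(\zeta)-e(\zeta)^2=(c^2-d+3)\,a'^2,$$
and it remains to eliminate $d$.
\qed

\begin{coro}\label{c1}
Assume that the lines carry continuously varying $C^1$ structures, in the sense that the structure group of $F\to L$ reduces to the group of $C^1$ diffeomorphisms of the fiber. Then $P$ and $L$ are homeomorphic to the classical plane.
\end{coro}
\pr
In this case $\zeta$ comes from an oriented vector bundle of rank $m$. Hence $p_{m/2}(\zeta)=e(\zeta)^2$ and $\ks(\zeta)=0$. By proposition \ref{weiss}, $c^2$ has its classical value. By lemma \ref{vertical} and the injectivity of $\pi_L^*$, we have $\ks(L)=0$. We conclude by theorems \ref{kramer} and \ref{dual}.
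\qed

\medskip
\rek
By the same argument, an arbitrary plane has the classical homeomorphism type if and only if $p_{m/2}(\zeta)=e(\zeta)^2$ and $\ks(\zeta)=0$. The first identity fails for general topological $\R^m$-bundles, as was discovered by Weiss in high dimensions \cite{weiss} and proved for all even $m\geq4$ by Galatius and Randal-Williams \cite{grw}. I don't know whether it always holds for $\zeta$.

\end{document}
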